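\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{plain}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{intronil}{Proposition \ref{nonabelian}}

\newcommand{\rr}{\bar r_0}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\No}{N^\circ_G}
\newcommand{\Co}{C^\circ_G}
\newcommand{\Fo}{F^\circ}

\begin{document}

\title{A short route to the Bender method\\ in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Cherlin and Zilber conjectured that every infinite simple group of finite
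Morley rank is algebraic. Inductive work on this problem begins with the
\emph{minimal connected simple} groups, the infinite simple groups in which
every proper definable connected subgroup is solvable. To study such a group,
one needs to know how its Borel subgroups meet.

For tame groups, Jaligot's Lemma \cite[Lemma 3.11]{CJ} usually forces two
Borel subgroups to have abelian intersection. Without tameness, Burdges
\cite{Bu07} described the nonabelian intersections which may remain, and his
description was used in \cite{BCJ} to bound the Pr\"ufer rank. It is made
applicable by the following criterion for maximality
\cite[Theorem 4.3]{Bu07}, of which we give a short proof.

\begin{intromain}
In a minimal connected simple group $G$ of finite Morley rank, consider Borel
subgroups $B_1\neq B_2$ for which $H:=(B_1\cap B_2)^\circ$ is nonabelian.
These six conditions are equivalent.
\begin{enumerate}
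\item No Borel subgroup other than $B_1$ and $B_2$ contains $H$.
\item $(B_3\cap B_4)^\circ=H$ for all Borel subgroups $B_3\neq B_4$ containing $H$.
\item $(B_3\cap B_1)^\circ=H$ for every Borel subgroup $B_3\neq B_1$ containing $H$.
\item $\Co(H')\leq B_1$ or $\Co(H')\leq B_2$.
\item No element of $\Co(H')$ conjugates $B_1$ to $B_2$.
\item $\rr(B_1)\neq\rr(B_2)$.
\end{enumerate}
\end{intromain}

The proof in \cite{Bu07} first analyzes a maximal pair of Borel subgroups, in
a sequence of more than twenty statements, and then compares several maximal
pairs with one another. Deloro and Jaligot carried the same analysis over to
groups with solvable local subgroups \cite[Theorems 4.58 and 4.59]{DJ12}; see
also \cite[\S2.4]{DJ16}. We know of no other proof. One of the last
consequences of the analysis is the following \cite[Corollary 4.2]{Bu07}.

\begin{intronil}
Each nonabelian definable connected nilpotent subgroup of a minimal connected
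simple group lies in just one Borel subgroup.
\end{intronil}

We reverse this order. The proposition has a direct proof of a few lines,
because in a connected solvable group the derived subgroup of a Sylow
$U_{0,r}$-subgroup is normal. With the proposition in hand, there is no need to
choose a maximal pair, and we can treat all Borel subgroups containing $H$ at
once. Exactly one of them, $B$, has the largest reduced rank. Each of the others
is determined by a Sylow $U_{0,r}$-subgroup of $B$, so they are conjugate. Each
of the six conditions then says that $B$ is one of $B_1$ and $B_2$.

The outside results we need concern nilpotent and solvable groups only, and are
among the preliminaries of \cite{Bu07}. Several ideas are borrowed.
Lemma~\ref{jaligot} is Jaligot's argument, applied to the Borel subgroups above
a fixed subgroup; compare \cite[Lemma 2.1]{Bu07} and \cite[Theorem 4.1]{DJ12}.
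The subgroups $X$ and $Y$ of \S\ref{sec:intersections}, and the use of the
nilpotent decomposition to prove $X$ homogeneous, come from \cite{Bu07}.
Lemma~\ref{frattini}-3 has a finite prototype in \cite[Theorem 4.20]{BG}, and
we use it in the manner customary in finite local analysis.

Section \ref{sec:background} gathers the background. Section
\ref{sec:uniqueness} contains the uniqueness results, and Section
\ref{sec:intersections} describes the Borel subgroups above a nonabelian
subgroup. Section \ref{sec:conclusions} deduces Theorem \ref{main}. It also
recovers the two structural results which accompany that theorem,
\cite[Proposition 4.1 and Theorem 4.5]{Bu07}. Section \ref{sec:local} extends
Theorem \ref{main} to the groups of Deloro and Jaligot.

\section{Background}\label{sec:background}

All groups have finite Morley rank. All subgroups are definable, with the
exception of divisible torsion subgroups $T$, whose definable closure is written
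$d(T)$. We use the basic theory from \cite{BN} freely. In particular,
torsion-free groups are connected, and so are derived subgroups of connected
groups. The facts below are also recalled in \cite[\S1]{Bu07}, and we follow the
numbering of the references given there.

\subsection{Unipotence}

A connected abelian group $A$ is \emph{indecomposable} if its proper connected
subgroups all lie in a single one, $J(A)$. For $r\geq1$, the subgroup
$U_{0,r}(L)$ of a group $L$ is generated by the indecomposable $A\leq L$ with
$A/J(A)$ torsion-free of rank $r$. The \emph{reduced rank} $\rr(L)$ is the
largest $r$ with $U_{0,r}(L)\neq1$, or $0$ if there is none.

\begin{definition}
A \emph{type} $\pi$ is either a prime $p$ or a pair $(0,r)$ with $r\geq 1$. A
connected \emph{nilpotent} group $S$ is \emph{$p$-unipotent} if it is a
$p$-group of bounded exponent, and \emph{$(0,r)$-unipotent} if $U_{0,r}(S)=S$.
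We write $U_\pi(L)$ for the subgroup generated by the $\pi$-unipotent subgroups
of $L$.
\end{definition}

This agrees with the notation $U_{0,r}$. The group $U_\pi(L)$ is connected, and
it is $\pi$-unipotent whenever it is nilpotent. The Fitting subgroup $F(L)$ is
definable and nilpotent \cite[Theorem 7.3]{BN}, and we set
$F_r(L):=U_{0,r}(F(L))$. A group $L$ is \emph{rank homogeneous} if it is
torsion-free and $U_{0,s}(L)=1$ for all $s\neq\rr(L)$.

\begin{fact}[{\cite[Corollary 9.9]{BN}; \cite[Corollary 2.16]{CJ};
\cite[Theorem 2.16]{Bu04}}]\label{fitting}
If $L$ is connected and solvable, then $\Fo(L)$ contains $L'$, every $U_p(L)$,
and $U_{0,r}(L)$ for every $r\geq\rr(L)$.
\end{fact}

In particular, every subgroup of $L$ containing $\Fo(L)$ is normal.

\begin{fact}[{\cite[Corollary 3.6]{Bu06}}]\label{decomposition}
A connected nilpotent group $N$ is the central product of the groups $U_\pi(N)$
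and the connected abelian group $d(T)$, where $T$ is the torsion subgroup of the
largest divisible subgroup of $N$. If $U_p(N)=1$ for all primes $p$, then $N$ is
divisible.
\end{fact}

We call these groups the \emph{factors} of $N$.

\begin{fact}[{\cite[Lemmas 2.3 and 2.4, Corollary 3.7]{Bu06};
\cite[\S6.1]{BN}}]\label{nilpotent}\leavevmode
\begin{enumerate}
\item If $N$ is nilpotent and $U_\pi(N)\neq1$, then $U_\pi(Z(N))\neq1$.
\item If $S<R$ are $\pi$-unipotent, then $S<U_\pi(N_R(S))$.
\item If $S$ is a normal $(0,r)$-unipotent subgroup of a solvable group $L$,
then $[S,L]$ is $(0,r)$-unipotent. In particular, so is $S'$.
\end{enumerate}
\end{fact}

\begin{fact}\label{torsion}
Let $L$ be connected and solvable. Divisible torsion subgroups of $F(L)$ are
central in $L$. If $U_p(L)=1$, then the elements of order $p$ in $F(L)$ are
central in $L$.
\end{fact}

Indeed, by the structure of nilpotent groups \cite[Theorems 6.7--6.9]{BN}, each
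element concerned lies in a finite normal subset of the connected group $L$.

\subsection{Sylow subgroups}

A \emph{Sylow $U_{0,r}$-subgroup} is a maximal $(0,r)$-unipotent subgroup.

\begin{fact}[{\cite[Theorem 5.5]{Bu06}}]\label{conjugacy}
Any two Sylow $U_{0,r}$-subgroups of a connected solvable group are conjugate.
\end{fact}

The third clause of the next lemma is the source of our simplification.

\begin{lemma}\label{frattini}
Let $S$ be a Sylow $U_{0,r}$-subgroup of a connected solvable group $L$.
\begin{enumerate}
\item $S$ contains every normal $(0,r)$-unipotent subgroup of $L$, and in
particular $F_r(L)$.
\item Every Sylow $U_{0,r}$-subgroup of $L$ has the form $S^f$ with $f\in\Fo(L)$.
\item $S'$ is normal in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first clause is immediate from Fact \ref{conjugacy}. The group $S\Fo(L)$ is
normal in $L$, so it contains all conjugates of $S$. Fact \ref{conjugacy},
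applied in $L$ and in $S\Fo(L)$, gives the second clause.

By Facts \ref{fitting} and \ref{nilpotent}-3, $S'\leq F_r(L)\leq S$. So the
factor $F_r(L)$ of $\Fo(L)$ normalizes $S'$, and the other factors centralize
$S'$. For $g\in L$ we have $S^g=S^f$ with $f\in\Fo(L)$, and hence
$(S')^g=(S')^f=S'$.
\end{proof}

The last two facts are needed only for Theorem \ref{structure}, and play no part
in the proof of Theorem \ref{main}.

\begin{fact}[{\cite[Lemmas 4.3 and 4.4]{Bu06}}]\label{action}
Let $R$ be a $(0,s)$-unipotent group normalizing a $\pi$-unipotent group $S$.
If $\pi=(0,s)$, then $RS$ is nilpotent. If $\pi$ is a prime, or if $\pi=(0,r)$
with $r<s$, then $R$ centralizes $S$.
\end{fact}

A \emph{Carter subgroup} is a nilpotent subgroup of finite index in its
normalizer.

\begin{fact}[{\cite{Fr}; \cite[Theorem 5.7]{Bu06}}]\label{carter}
Let $Q$ be a Carter subgroup of a connected solvable group $L$. Then $Q$ is
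connected, $L=L'Q$, and $U_{0,r}(L')U_{0,r}(Q)$ is a Sylow $U_{0,r}$-subgroup
of $L$.
\end{fact}

\section{Uniqueness}\label{sec:uniqueness}

From here through \S\ref{sec:conclusions}, $G$ is a minimal connected simple
group. A \emph{Borel subgroup} is a maximal connected solvable subgroup. If
$A\neq1$ is solvable, then $\No(A)$ is proper in $G$, and so lies in a Borel
subgroup. If moreover $A$ is normal in a Borel subgroup $B$, then $\No(A)=B$.

We begin with a relative form of Jaligot's Lemma.

\begin{lemma}\label{jaligot}
Let $H$ be a connected subgroup of $G$, possibly trivial, and let $\pi$ be a
type. Suppose that $U_\pi(B)$ is nilpotent for every Borel subgroup $B\geq H$.
Then $U_\pi(B_1\cap B_2)=1$ for all Borel subgroups $B_1\neq B_2$ containing $H$.
\end{lemma}

\begin{proof}
Otherwise, choose such a pair with $S:=U_\pi(B_1\cap B_2)\neq1$ of maximal rank.
Let $E$ be a Borel subgroup containing $\No(S)$. Then $H\leq E$, and we may
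assume $B_1\neq E$. So $S$ is not normal in $B_1$, whence $S<U_\pi(B_1)$. By
Fact~\ref{nilpotent}-2, $S<U_\pi(N_{B_1}(S))\leq U_\pi(B_1\cap E)$, against the
choice of the pair.
\end{proof}

\begin{corollary}\label{torsionfree}
Let $B_1\neq B_2$ be Borel subgroups of $G$. Then $U_p(B_1\cap B_2)=1$ for every
prime $p$, and $F(B_1)\cap F(B_2)$ is torsion-free.
\end{corollary}

\begin{proof}
For the first claim, use Fact \ref{fitting} and Lemma \ref{jaligot} with $H=1$.
Suppose that $x\in F(B_1)\cap F(B_2)$ has prime order $p$, and let $E$ be a Borel
subgroup containing $\Co(x)$. If $U_p(B_i)=1$, then $B_i\leq E$ by Fact
\ref{torsion}. If $U_p(B_i)\neq1$, then $1\neq U_p(Z(F(B_i)))\leq B_i\cap E$, and
the first claim gives $B_i=E$. Thus $B_1=E=B_2$, a contradiction.
\end{proof}

Thanks to Lemma \ref{frattini}, Jaligot's argument can also be run with $S'$ in
place of~$S$. It then needs no hypothesis on the Borel subgroups.

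\begin{proposition}\label{nonabelian}
Each nonabelian connected nilpotent subgroup of $G$ lies in just one Borel
subgroup.
\end{proposition}

\begin{proof}
Suppose that such a subgroup lies in two Borel subgroups. One of its factors is
nonabelian, and by Corollary \ref{torsionfree} this factor is $(0,r)$-unipotent
for some~$r$. Among the nonabelian $(0,r)$-unipotent subgroups which lie in two
Borel subgroups, choose $S$ of maximal rank. Let $E$ be a Borel subgroup
containing $\No(S')$, and let $B\neq E$ be a Borel subgroup containing $S$.

Since $B$ does not normalize $S'$, Lemma \ref{frattini}-3 shows that $S$ is not
a Sylow $U_{0,r}$-subgroup of $B$. By Fact \ref{nilpotent}-2, there is a
$(0,r)$-unipotent group $P$ with $S<P\leq N_B(S)$. But $P$ normalizes $S'$, so
$P\leq B\cap E$, against the choice of $S$.
\end{proof}

\section{Nonabelian intersections}\label{sec:intersections}

We now study all Borel subgroups above one nonabelian subgroup. This subgroup
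need not be maximal in any sense.

\begin{hypothesis}\label{hyp}
$H$ is a nonabelian connected subgroup of $G$, and the set $\BB$ of Borel
subgroups containing $H$ has at least two members.
\end{hypothesis}

\begin{notation}
Set $r:=\rr(H')$. Choose $B\in\BB$ with $e:=\rr(B)$ as large as possible.
\end{notation}

The group $H'$ lies in the Fitting subgroup of every member of $\BB$. So it is
nilpotent, and torsion-free by Corollary \ref{torsionfree}. Fact
\ref{decomposition} now gives $1\leq r\leq e$.

\subsection{The heavy Borel subgroup}

\begin{lemma}\label{heavy}
If $H$ normalizes a nontrivial subgroup $A$ of $F(B)$, then $B$ is the only
Borel subgroup containing $\No(A)$. Every member of $\BB\setminus\{B\}$ has
reduced rank less than $e$.
\end{lemma}

\begin{proof}
By Fact \ref{fitting} and the choice of $e$, Lemma \ref{jaligot} applies to $H$
with $\pi=(0,e)$. A Borel subgroup containing $\No(A)$ contains both $H$ and
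$U_{0,e}(Z(F(B)))$. The latter group is nontrivial by Facts \ref{fitting} and
\ref{nilpotent}-1, so this Borel subgroup is $B$.

Taking $A=H'$, we find that $B$ is the unique Borel subgroup containing
$\No(H')$. This holds for every possible choice of $B$, so there was only one
choice.
\end{proof}

Borrowing the terms of \cite{Bu07}, we call $B$ the \emph{heavy} member of
$\BB$, and the other members \emph{light}.

\subsection{The light Borel subgroups}

\begin{notation}
For a light $D\in\BB$, set
\[ L:=(B\cap D)^\circ,\qquad X:=F(B)\cap F(D),\qquad Y:=U_{0,r}(L). \]
\end{notation}

The group $X$ is torsion-free by Corollary \ref{torsionfree}, and hence
connected. So $H'\leq L'\leq X\leq L$. Both $L'$ and $X$ are normalized by $H$.

\begin{lemma}\label{homogeneous}
$F_r(D)\not\leq B$, while all other factors of $\Fo(D)$ lie in $L$. The group
$X$ is rank homogeneous, and $\rr(X)=r$.
\end{lemma}

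\begin{proof}
The factors other than $F_r(D)$ centralize $U_{0,r}(H')\neq1$, so they lie in
$L$ by Lemma \ref{heavy}. If $F_r(D)\leq B$ as well, then $\Fo(D)\leq L$. In
that case $L$ is normal in $D$, and Lemma \ref{heavy} gives
$D\leq\No(L')\leq B$, which is absurd.

For $s\neq r$, the group $U_{0,s}(X)$ is normalized by $H$ and centralized by
$F_r(D)$. As $F_r(D)\not\leq B$, Lemma \ref{heavy} forces $U_{0,s}(X)=1$.
\end{proof}

By Fact \ref{decomposition}, the groups $H'$, $L'$, and $X$ are therefore
$(0,r)$-unipotent.

\begin{lemma}\label{sylow}
$Y$ is an abelian Sylow $U_{0,r}$-subgroup of $B$, and $D$ is the only Borel
subgroup containing $\No(Y)$. Moreover, $Y$ is normalized by a
$(0,r)$-unipotent group $P\not\leq B$.
\end{lemma}

\begin{proof}
A Sylow $U_{0,r}$-subgroup of $L$ contains $L'$ by Lemma \ref{frattini}-1, so it
is normal in $L$. By Fact \ref{conjugacy} it is the only one, and so it equals
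$Y$. By Proposition \ref{nonabelian}, $Y$ is abelian.

Since $F_r(D)\not\leq Y$, Lemma \ref{frattini}-1 shows that $Y$ is not a Sylow
$U_{0,r}$-subgroup of $D$. By Fact \ref{nilpotent}-2, there is a
$(0,r)$-unipotent group $P$ with $Y<P\leq N_D(Y)$. The definition of $Y$ gives
$P\not\leq B$. Hence $P$ does not centralize its own subgroup $H'$, by Lemma
\ref{heavy}, and $P$ is nonabelian. By Proposition \ref{nonabelian}, $D$ is the
only Borel subgroup containing $P$, and therefore the only one containing
$\No(Y)$.

It follows that $U_{0,r}(N_B(Y))\leq U_{0,r}(L)=Y$. By Fact \ref{nilpotent}-2,
$Y$ is a Sylow $U_{0,r}$-subgroup of $B$.
\end{proof}

\begin{proposition}\label{star}\leavevmode
\begin{enumerate}
\item $\Fo(B)\leq\Co(H')\leq B$.
\item Any two light members of $\BB$ are conjugate under $\Fo(B)$.
\item If $D$ is light, then $B$ and $D$ are the only Borel subgroups containing
$(B\cap D)^\circ$.
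\end{enumerate}
\end{proposition}

\begin{proof}
Fix a light $D$. By Lemmas \ref{frattini}-1 and \ref{sylow},
$H'\leq F_r(B)\leq Y$, and $Y$ is abelian. So every factor of $\Fo(B)$
centralizes $H'$. Together with Lemma \ref{heavy}, this proves the first clause.

Let $D_1$ be light, and set $Y_1:=U_{0,r}(B\cap D_1)$. By Lemmas \ref{sylow} and
\ref{frattini}-2, $Y_1=Y^f$ for some $f\in\Fo(B)$. Then $\No(Y_1)\leq D^f$, so
$D_1=D^f$ by Lemma \ref{sylow}. If moreover $D_1\geq L$, then $Y\leq Y_1$. So
$Y=Y_1$, as $Y$ is a Sylow $U_{0,r}$-subgroup of $B$, and $D=D_1$ by Lemma
\ref{sylow}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We first read off the internal structure of a nonabelian subgroup of an
intersection.

\begin{proposition}[{\cite[Proposition 4.1]{Bu07}}]\label{internal}
Let $H$ be a nonabelian connected subgroup of $G$ lying in two distinct Borel
subgroups, and set $r:=\rr(H')$.
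\begin{enumerate}
\item $H'$ is rank homogeneous.
\item $H$ has no nonabelian connected nilpotent subgroup.
\item $H$ has a unique Sylow $U_{0,r}$-subgroup, namely $U_{0,r}(H)=F_r(H)$.
\item $F_s(H)$ is central in $H$ whenever $s\neq r$.
\item $\rr(C_G(H'))>\rr(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two clauses follow from Lemma \ref{homogeneous} and Proposition
\ref{nonabelian}. For the third, $U_{0,r}(H)\leq Y$ is abelian and normal in
$H$. For the fourth, $[F_s(H),H]\leq U_{0,s}(H')=1$ by Fact \ref{nilpotent}-3.
Finally, $U_{0,e}(B)\leq\Fo(B)$ centralizes $H'$ by Proposition \ref{star}-1,
while $\rr(H)\leq\rr(D)<e$ by Lemma \ref{heavy}.
\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 4.3]{Bu07}}]\label{main}
In a minimal connected simple group $G$ of finite Morley rank, consider Borel
subgroups $B_1\neq B_2$ for which $H:=(B_1\cap B_2)^\circ$ is nonabelian.
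These six conditions are equivalent.
\begin{enumerate}
\item No Borel subgroup other than $B_1$ and $B_2$ contains $H$.
\item $(B_3\cap B_4)^\circ=H$ for all Borel subgroups $B_3\neq B_4$ containing $H$.
\item $(B_3\cap B_1)^\circ=H$ for every Borel subgroup $B_3\neq B_1$ containing $H$.
\item $\Co(H')\leq B_1$ or $\Co(H')\leq B_2$.
\item No element of $\Co(H')$ conjugates $B_1$ to $B_2$.
\item $\rr(B_1)\neq\rr(B_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$, and each of clauses 4 and 6 implies clause
5. The group $H$ satisfies Hypothesis \ref{hyp}. Let $B$ be the heavy member of
$\BB$.

Suppose that $B$ is $B_1$ or $B_2$. Then Proposition \ref{star} gives clauses 1
and 4, and Lemma \ref{heavy} gives clause 6. So all six clauses hold.

Suppose instead that $B_1$ and $B_2$ are both light. By Proposition \ref{star},
they are conjugate under $\Fo(B)\leq\Co(H')$, so clause 5 fails. By the same
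proposition, $B_2$ does not contain $(B\cap B_1)^\circ$, so clause 3 fails for
$B_3=B$. So all six clauses fail.
\end{proof}

The full description of a maximal nonabelian intersection follows with a little
more work.

\begin{theorem}[{\cite[Theorem 4.5]{Bu07}}]\label{structure}
Assume that the conditions of Theorem \ref{main} hold, and that
$\rr(B_1)\geq\rr(B_2)$. Set $r:=\rr(H')$.
\begin{enumerate}
\item $\rr(H)=\rr(B_2)<\rr(B_1)$, and $\No(H)=H$.
\item $H$ has no nonabelian connected nilpotent subgroup.
\item $H$ has a unique Sylow $U_{0,r}$-subgroup $Y=U_{0,r}(H)=F_r(H)$. It
satisfies $Y\leq F(B_2)$ and $\No(Y)\leq B_2$.
\item $F_r(B_2)$ is nonabelian, and $F_s(B_2)\leq Z(H)$ whenever $s\neq r$.
\item Each Carter subgroup $Q$ of $H$ satisfies $\No(Q)\leq B_2$, and is a
Carter subgroup of $B_1$.
\item $F(B_1)\cap F(B_2)=F_r(B_1)$. This group is rank homogeneous of reduced
rank $r$, and its connected centralizer lies in no Borel subgroup but $B_1$.
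\item $F_s(B_1)=1$ whenever $r\neq s\leq\rr(B_2)$. In particular, $r$ is the
least integer $s$ with $F_s(B_1)\neq1$.
\item Both $\Fo(B_1)$ and $\Fo(B_2)$ are divisible.
\end{enumerate}
\end{theorem}

\begin{proof}
By the preceding proof, $B_1$ is heavy. We use \S\ref{sec:intersections} with
$B=B_1$, $D=B_2$, and $L=H$. Set $d:=\rr(B_2)$, so that $r\leq d<e$. Let $O$ be
the product of the factors of $\Fo(B_2)$ other than $F_r(B_2)$. By Lemma
\ref{homogeneous}, $O\leq H$, and so $O\leq\Fo(H)$. By Lemmas \ref{heavy} and
\ref{sylow}, a connected group which normalizes both $H'$ and $Y$ lies in $H$.

\smallskip
\emph{Parts 1 and 2.} If $d>r$, then $U_{0,d}(B_2)\leq O\leq H$ by Fact
\ref{fitting}. So $\rr(H)=d$ in any case. The group $\No(H)$ normalizes $H'$
and $Y$, and hence equals $H$. Part 2 is Proposition \ref{internal}-2.

\smallskip
\emph{Part 3.} In view of Proposition \ref{internal}-3 and Lemma \ref{sylow}, we
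need only show $Y\leq F(B_2)$. The group $YF_r(B_2)$ is nilpotent, since by
Lemma \ref{frattini}-1 it lies in a Sylow $U_{0,r}$-subgroup of $B_2$. It
commutes with $O$, since $\Fo(H)$ is abelian. So $Y\Fo(B_2)$ is a nilpotent
normal subgroup of $B_2$.

\smallskip
\emph{Part 4.} The group $F_r(B_2)$ contains $H'$, but does not centralize it,
as $F_r(B_2)\not\leq B_1$. For $s\neq r$, we have $F_s(B_2)\leq F_s(H)\leq Z(H)$
by Proposition~\ref{internal}-4.

\smallskip
\emph{Part 5.} Set $W:=U_{0,r}(Q)$. By Fact \ref{carter}, $H=H'Q$ and $Y=H'W$.
We have $W\neq1$, because $\No(H')\leq B_1$ and $\No(Y)\not\leq B_1$. As $Y$ is
abelian, $W$ is normal in $H'Q=H$. So a Borel subgroup containing $\No(W)$ is
$B_1$ or $B_2$. If it is $B_1$, then $\No(W)$ normalizes $F_r(B_1)W=Y$, and so
lies in $B_2$ as well. Thus $\No(Q)\leq\No(W)\leq B_2$, and
$N^\circ_{B_1}(Q)=N^\circ_H(Q)=Q$.

\smallskip
\emph{Part 6.} By Lemma \ref{homogeneous}, $X$ is rank homogeneous and
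$X\leq F_r(B_1)$. Conversely, $F_r(B_1)\leq Y\leq F(B_2)$, so $X=F_r(B_1)$. Now
$M:=\Co(X)$ is a normal subgroup of $B_1$ which contains $Y$ and $U_{0,e}(B_1)$.
These two groups do not commute, since $\No(Y)\leq B_2$ and $d<e$. So $M'\neq1$
and $\No(M')=B_1$. If $M$ lay in a second Borel subgroup $E$, then Lemma
\ref{heavy}, applied to $M$, would show that $B_1$ is heavy for $M$ and that
$\rr(E)<e$. This is impossible, as $U_{0,e}(B_1)\leq E$.

\smallskip
\emph{Part 7.} Suppose that $S:=F_s(B_1)\neq1$ with $r\neq s\leq d$. Then
$\No(S)=B_1$.

First let $s<r$, and set $K:=\Co(Y)$. By Fact \ref{action}, $S\leq K$. As $K$
centralizes $H'$ and $Y$, we have $K\leq H$. So $K'\leq Y$ is central in $K$,
and $K$ is nilpotent. The group $P$ of Lemma \ref{sylow} normalizes
$U_{0,s}(K)$, and so centralizes it by Fact \ref{action}. Hence
$P\leq\No(S)=B_1$, a contradiction.

Now let $r<s\leq d$. The group $V:=U_{0,d}(B_2)\leq H$ normalizes $S$, so $VS$
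is nilpotent by Fact \ref{action}. Since $\No(V)=B_2$, Fact \ref{nilpotent}-2
gives $U_{0,d}(VS)=V$. So $S$ normalizes $V$, and $S\leq B_2$. Then $S$
centralizes $F_r(B_2)$ by Fact \ref{action}, and $F_r(B_2)\leq B_1$, against
Lemma \ref{homogeneous}.

\smallskip
\emph{Part 8.} For each prime $p$, we have $U_p(B_2)\leq O\leq B_1$. Also
$U_p(B_1)\leq\Co(Y)\leq B_2$ by Fact \ref{action}. Both groups are trivial by
Corollary \ref{torsionfree}, and Fact~\ref{decomposition} applies.
\end{proof}

\section{Solvable local subgroups}\label{sec:local}

Following \cite{DJ16}, call $G$ an \emph{$N^\circ_\circ$-group} if $\No(A)$ is
solvable for every nontrivial connected abelian subgroup $A$. Passing to the
last nontrivial term of the derived series, one sees that the same then holds
for nontrivial connected solvable $A$.

Our proof of Theorem \ref{main} is valid in any $N^\circ_\circ$-group, after two
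changes. First, state Lemma \ref{heavy} for connected $A$ only, which covers all
its uses. Second, take $X$ to be $(F(B)\cap F(D))^\circ$, and replace the second
claim of Corollary~\ref{torsionfree} by the claim that
$N:=(F(B_1)\cap F(B_2))^\circ$ is torsion-free. To prove this, note that the
factors $U_p(N)$ are trivial by the first claim of that corollary. So $N$ is
divisible, with torsion subgroup $T$ as in Fact \ref{decomposition}. By Fact
\ref{torsion}, the connected group $d(T)$ is central in both $B_1$ and $B_2$,
and hence trivial. Minimal simplicity was used nowhere else, except to place
$\No(A)$ in a Borel subgroup for nontrivial connected solvable $A$.

\end{document}
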